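\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsx}{{\boldsymbol x}}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gld}{gl\,ld}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ild}{inj\,ld}
\DeclareMathOperator{\ilin}{inj\,lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{thm}

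\title[Linearity defects without the intersection theorem]{Linearity defects without the\\ New Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyengar and R\"omer proved that the absolutely Koszul property descends along a surjection of local rings whose associated graded map has finite projective dimension, with a bound on the global linearity defect. Their proof rests on the New Intersection Theorem. This note gives a short, self-contained proof of the full statement. The idea is to exchange a finite free resolution for a complex that, in low degrees, is just the ring itself. Short proofs of their theorems on modules of minimal degree and on the injective linearity defect are also included.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the behavior of linear parts of free resolutions under change of rings. Let $(R,\mm,k)$ be a commutative noetherian local ring and $F$ the minimal free resolution of a finitely generated $R$-module $M$. Reducing the matrices of $F$ modulo $\mm^2$ produces a complex $\lin^RF$ over $\gr_\mm R$. Building on work of Eisenbud, Fl{\o}ystad, and Schreyer~\cite{EFS}, Herzog and Iyengar~\cite{HI} defined the \emph{linearity defect}
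\[
\ld_RM=\sup\{i\mid H_i(\lin^RF)\ne0\}\,.
\]
The ring $R$ is \emph{absolutely Koszul} if $\ld_RM<\infty$ for all such $M$, and the supremum of these numbers is its \emph{global linearity defect}, $\gld R$.

Our object is the first of the theorems announced by Iyengar and R\"omer in \cite{IR}, namely \cite[Theorem 2.11]{IR}. It is proved below as Theorem~\ref{thm:main}:

\smallskip
\emph{Let $S\ne0$ be a quotient ring of $R$ such that $\gr_\mm S$ has finite projective dimension over $\gr_\mm R$. Then $R$ is absolutely Koszul whenever $S$ is, and}
\[
\gld R\le \gld S+\pd_RS\,.
\]

As in \cite{IR}, the theorem comes down to an inequality
\[
\sup H(X)\le\sup H(X\otimes_AY)\,,
\]
where $A=\gr_\mm R$, $X=\lin^RF$, and $Y$ is the minimal $A$-free resolution of $\gr_\mm S$. All the difficulty lies in this inequality. In \cite{IR} it is obtained from a chain of three results: the New Intersection Theorem~\cite{PS,Ro}, needed here for rings containing a field; the Amplitude Inequality that Iversen~\cite{Iv} derived from it; and the extension of the latter to unbounded complexes by Foxby and Iyengar~\cite{FI}. We know of no treatment that avoids input of this kind. The generalization of the theorem by Conca, Iyengar, Nguyen, and R\"omer~\cite{CINR} is proved by reduction to the original, and the recent approach to the Amplitude Inequality by Christensen, Ferraro, and Holm~\cite{CFH} uses big Cohen--Macaulay modules.

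In Section~\ref{sec:bounds} the whole chain is replaced by one lemma and one proposition. The lemma says that $\sup H(X\otimes_AY)$ depends on $Y$ only through the top degrees of the homology of its fibers. One may therefore exchange $Y$ for any complex with the same fiber homology. In characteristic $p$, raising the entries of the matrices of $Y$ to the power $q=p^r$ gives such a complex, and it equals $A$ in internal degrees below $q$. In these degrees tensoring with it does nothing to $X$, and the inequality follows by letting $q$ grow. Characteristic zero is handled by generic freeness. For the assertion on absolutely Koszul rings, Koszul complexes suffice and the characteristic plays no role. No dimension theory, local cohomology, duality, or Cohen--Macaulay module is used.

The tools have well-known sources. The lemma is a form of the Auslander--Buchsbaum formula for complexes, and the isomorphism in its proof is the one used for \cite[Theorem II]{FI}. That the mere boundedness of $H(X)$ lies less deep than the Amplitude Inequality is also pointed out in \cite{FI}. The use of Frobenius on finite free complexes, and of reduction to prime characteristic, is due to Peskine and Szpiro~\cite{PS}. Our model is a folklore consequence of their work: over a local ring of characteristic $p$, a non-zero-divisor on a module $R/I\ne 0$ of finite projective dimension is a non-zero-divisor on each $R/I^{[q]}$, and hence on $R$. What is offered here is a direct route from these ideas to the theorem; the statements themselves are not new.

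The introduction of \cite{IR} announces two further theorems of its own: one characterizes Koszul rings through modules of minimal degree, and the other computes the injective linearity defect by duality. Sections~\ref{sec:degree} and~\ref{sec:injective} give a short proof of each; neither is needed for Theorem~\ref{thm:main}. A standard fact on filtered modules is proved in an appendix.

\section{Bounds under change of rings}
\label{sec:bounds}

All rings are commutative and noetherian. For a complex $Z$ we write $\sup H(Z)$ for $\sup\{i\mid H_i(Z)\ne0\}$, which may be $\pm\infty$. A \emph{finite free complex} is a bounded complex of finitely generated free modules. In a complex of graded modules, the grading of the modules is called the \emph{internal} one. The residue field at a prime ideal $\pp$ is denoted $k(\pp)$.

\begin{constr}
\label{constr:lin}
Let $(R,\mm,k)$ be a local ring and set $A=\gr_\mm R$. Let $F$ be a bounded below complex of finitely generated free $R$-modules that is \emph{minimal}, meaning $\partial(F)\subseteq\mm F$. The complex $\lin^RF$ has the module $\mm^nF_i/\mm^{n+1}F_i$ in homological degree $i$ and internal degree $i+n$, for $n\ge 0$, and its differential is induced by $\partial$. Thus its $i$th term is a free $A$-module generated in degree $i$, and its matrices arise from those of $F$ on replacing each entry $a$ by its class $a^*$ in $A_1=\mm/\mm^2$.

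If $S$ is a non-zero quotient ring of $R$, and $G$ is a second complex of the same kind as $F$, then comparing matrices gives
\begin{align}
\label{eq:base}
\lin^S(F\otimes_RS)&\cong(\lin^RF)\otimes_A\gr_\mm S\,,\\
\label{eq:tensor}
\lin^R(F\otimes_RG)&\cong(\lin^RF)\otimes_A(\lin^RG)\,.
\end{align}
When $F$ is the minimal free resolution of a module or complex $M$, one sets $\ld_RM=\sup H(\lin^RF)$.
\end{constr}

\begin{thm}[Iyengar and R\"omer]
\label{thm:main}
Let $(R,\mm,k)$ be a local ring and $S\ne0$ a quotient ring of $R$ such that $\gr_\mm S$ has finite projective dimension over $\gr_\mm R$. Then $R$ is absolutely Koszul whenever $S$ is, and
\[
\gld R\le\gld S+\pd_RS\,.
\]
\end{thm}

The proof is given after the next two results. The first allows one finite free complex to be exchanged for another.

\begin{lem}
\label{lem:exchange}
Let $Y$ and $Y'$ be finite free complexes over a ring $A$, and let $c$ be an integer such that
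\begin{equation}
\label{eq:fibers}
\sup H(k(\pp)\otimes_AY')\le\sup H(k(\pp)\otimes_AY)+c
\quad\text{for every prime ideal $\pp$.}
\end{equation}
Then every complex $X$ of $A$-modules satisfies
\[
\sup H(X\otimes_AY')\le\sup H(X\otimes_AY)+c\,.
\]
\end{lem}

\begin{proof}
For any complex $Z$ set $Z(\pp)=\RHom_A(A/\pp,Z)_\pp$. Computed from a K-injective resolution of $Z$, see \cite{Sp}, this is a complex of $k(\pp)$-vector spaces. It satisfies $\sup H(Z(\pp))\le\sup H(Z)$, because $\RHom_A(A/\pp,-)$ is a right derived functor.

We claim that if $H_n(Z)\ne0$, then $H_n(Z(\pp))\ne0$ for some prime $\pp$. The functor $h(N)=H_n(\RHom_A(N,Z))$ on $A$-modules is $A$-linear and half exact, and $h(A)\ne0$. Choose an ideal $\pp$ maximal subject to $h(A/\pp)\ne0$. For $a\notin\pp$ one has $h(A/(\pp,a))=0$, so the exact sequence
\[
0\to A/(\pp:a)\xrightarrow{\ a\ }A/\pp\to A/(\pp,a)\to0
\]
induces an injection $h(A/\pp)\to h(A/(\pp:a))$. By maximality $(\pp:a)=\pp$, and the injection is then multiplication by $a$. Hence $\pp$ is prime and $h(A/\pp)$ is torsion-free over $A/\pp$. Thus $h(A/\pp)_\pp\ne0$, as claimed.

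Since $Y$ is finite free, $-\otimes_AY$ commutes with $\RHom_A(A/\pp,-)$, so
\[
(X\otimes_AY)(\pp)\simeq X(\pp)\otimes_{k(\pp)}(k(\pp)\otimes_AY)\,,
\]
and likewise for $Y'$. Suppose $H_n(X\otimes_AY')\ne0$. The claim and the K\"unneth formula give a prime $\pp$ and an integer $i$ with
\[
H_i(X(\pp))\ne0\quad\text{and}\quad H_{n-i}(k(\pp)\otimes_AY')\ne0\,.
\]
By \eqref{eq:fibers} one has $H_j(k(\pp)\otimes_AY)\ne0$ for some $j\ge n-i-c$. So $(X\otimes_AY)(\pp)$ has homology in degree $i+j$, and therefore $\sup H(X\otimes_AY)\ge i+j\ge n-c$.
\end{proof}

\begin{prop}
\label{prop:graded}
Let $A$ be a standard graded algebra over a field $k$. Let $X$ and $Y$ be complexes of finitely generated graded $A$-modules, both concentrated in non-negative homological and internal degrees. Assume that $Y$ is finite free, that $Y_0$ is non-zero and generated in degree $0$, and that $Y_i$ is generated in positive degrees for $i>0$. Then
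\[
\sup H(X)\le\sup H(X\otimes_AY)\,.
\]
\end{prop}

\begin{proof}
Let $t$ be an integer such that $H_i(X\otimes_AY)=0$ for $i>t$. We have to show that $H_i(X)=0$ for $i>t$.

Suppose $Y'$ is a graded finite free complex satisfying \eqref{eq:fibers}, with $Y'_0$ non-zero and generated in degree $0$, and all other $Y'_i$ generated in degrees at least $q$. In internal degrees less than $q$, the complex $X\otimes_AY'$ coincides with $X\otimes_AY'_0$, a non-empty direct sum of copies of $X$. Lemma~\ref{lem:exchange} thus gives
\begin{equation}
\label{eq:low}
H_i(X)_j=0\quad\text{for $i>t+c$ and $j<q$.}
\end{equation}
We apply this observation to two families of complexes $Y'$.

\smallskip
\emph{Step 1: $H_i(X)=0$ for $i>t+e$, where $e=\dim_kA_1$.}
Let $x_1,\dots,x_e$ be a basis of $A_1$, and let $Y'$ be the Koszul complex on $x_1^q,\dots,x_e^q$. The complex $k(\pp)\otimes_AY'$ is exact unless $\pp=A_{\ge1}$. For that prime its homology lies in degrees at most $e$, while $H_0(k\otimes_AY)=k\otimes_AY_0\ne0$. So \eqref{eq:fibers} holds with $c=e$. Now let $q\to\infty$ in \eqref{eq:low}.

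\smallskip
\emph{Step 2: the proposition holds when $k$ has characteristic $p>0$.}
Let $q$ be a power of $p$ and fix homogeneous bases in $Y$. Form $Y'$ by multiplying the degrees of the basis elements by $q$ and raising all matrix entries to the $q$th power. This is a graded complex, as $a\mapsto a^q$ is a ring homomorphism. Applying an endomorphism of the field $k(\pp)$ to the entries of a matrix does not change its rank, so $k(\pp)\otimes_AY'$ and $k(\pp)\otimes_AY$ have homology of the same dimensions. So \eqref{eq:fibers} holds with $c=0$. Again let $q\to\infty$ in \eqref{eq:low}.

\smallskip
\emph{Step 3: the proposition holds when $k$ has characteristic $0$.}
By Step 1, for $s\gg0$ the complex $X$ is quasi-isomorphic to its truncation
\[
0\to\Coker(\partial_{s+1})\to X_{s-1}\to\cdots\to X_0\to0\,.
\]
Since $Y$ is finite free, we may replace $X$ by this bounded complex. Then $A$, $X$, and $Y$ are specified by finitely many homogeneous polynomials: the equations of $A$, the entries of presentation matrices and of differentials, and the polynomials witnessing that the differentials are well defined and square to zero. Let $\Lambda\subseteq k$ be the subring generated by their coefficients. The same data define a graded $\Lambda$-algebra $A_\Lambda$ and complexes $X_\Lambda$ and $Y_\Lambda$ over it, with generators in the same degrees as before, and $k\otimes_\Lambda-$ recovers $A$, $X$, and $Y$.

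Generic freeness \cite[Theorem 14.4]{Ei} says that a finitely generated module over a finitely generated algebra over a noetherian domain becomes free over the domain once a suitable non-zero element of the domain is inverted. Adjoining one inverse to $\Lambda$, we may thus assume that all terms and all homology modules of $X_\Lambda$ and of $X_\Lambda\otimes_{A_\Lambda}Y_\Lambda$ are $\Lambda$-free. These two bounded complexes are then homotopy equivalent over $\Lambda$ to their homology, so the homological degrees in which they have homology are unchanged by base change to any field. Let $l$ be the residue field of a maximal ideal of $\Lambda$. It is finite, since $\Lambda$ is a finitely generated $\Z$-algebra. Step 2 now gives
\[
\sup H(X)=\sup H(l\otimes_\Lambda X_\Lambda)
\le\sup H(l\otimes_\Lambda X_\Lambda\otimes_{A_\Lambda}Y_\Lambda)
=\sup H(X\otimes_AY)\,.\qedhere
\]
\end{proof}

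\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $A=\gr_\mm R$ and let $Y$ be the minimal graded free resolution of the cyclic $A$-module $\gr_\mm S$. It is finite free, $Y_0=A$, and $Y_i$ is generated in degrees at least $i$. The number $n=\pd_RS$ is finite as well; see Lemma~\ref{lem:filtered}.

Let $M$ be a finitely generated $R$-module with minimal free resolution $F$, and set $X=\lin^RF$ and $G=F\otimes_RS$. As $X$ is a bounded below complex of free modules, $X\otimes_AY$ is quasi-isomorphic to $X\otimes_A\gr_\mm S$, which is $\lin^SG$ by \eqref{eq:base}. Proposition~\ref{prop:graded} yields
\[
\ld_RM\le\sup H(\lin^SG)\,.
\]
For $i>n$ one has $H_i(G)=\Tor^R_i(M,S)=0$. So, up to a shift by $n$, the complex $G_{\ge n}$ is the minimal $S$-free resolution of $W=\Coker(G_{n+1}\to G_n)$. The linear parts of $G$ and $G_{\ge n}$ have the same homology in degrees above $n$. Therefore
\[
\ld_RM\le n+\max\{0,\ld_SW\}\,.
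\]
The right-hand side is finite if $S$ is absolutely Koszul, and it is always at most $n+\gld S$. This proves both assertions.
\end{proof}

\begin{rem}
Step 1 by itself gives the last inequality with the embedding dimension of $R$ added on the right. This already proves that $R$ is absolutely Koszul when $S$ is. Steps 2 and 3 serve only to obtain the exact bound.
\end{rem}

\begin{ex}
The bound is attained. Let $R$ be regular of dimension $d$ and take $S=k$, so that $\gld S+\pd_RS=d$. The Koszul complex on the squares of a regular system of parameters is a minimal resolution of length $d$ whose linear part has zero differential. Hence $\gld R=d$.
\end{ex}

\begin{rem}
Proposition~\ref{prop:graded} also replaces the Amplitude Inequality in \cite[Theorem 2.4(a)]{IR}. Let $F$ and $G$ be as in Construction~\ref{constr:lin}, with $G$ finite free and non-zero. Shift both to start in degree $0$, and take $X=\lin^RF$ and $Y=\lin^RG$. By \eqref{eq:tensor}, and after shifting back, one obtains
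\[
\ld_R(F\otimes_RG)\ge\ld_RF+\inf\{i\mid H_i(G)\ne0\}\,.
\]
\end{rem}

\section{Koszul modules of minimal degree}
\label{sec:degree}

Let $(R,\mm,k)$ be a local ring and $M$ a non-zero finitely generated $R$-module. One calls $M$ \emph{Koszul} if $\ld_RM=0$, and calls the ring $R$ \emph{Koszul} if the module $k$ is. A Cohen--Macaulay module has \emph{minimal degree} if its multiplicity equals its minimal number of generators.

Since $k$ is such a module, the next statement is equivalent to \cite[Theorem 3.4]{IR}. The Koszul complex is used as in \cite{IR}. The passage through a regular local ring made there is avoided by means of the equality $\mm M=\bsx M$, familiar from the work of Brennan, Herzog, and Ulrich~\cite{BHU}.

\begin{thm}[Iyengar and R\"omer]
A non-zero Cohen--Macaulay $R$-module $M$ of minimal degree is Koszul if and only if the ring $R$ is Koszul.
\end{thm}

\begin{proof}
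The extension $R\to R[T]_{\mm R[T]}$ preserves the hypothesis and only extends scalars in linear parts, so we may assume that $k$ is infinite. There is then a system of parameters $\bsx=x_1,\dots,x_d$ for $M$ that computes its multiplicity \cite[Corollary 4.6.10]{BH}. It is an $M$-regular sequence, so by Rees' theorem \cite[Theorem 1.1.8]{BH} one has
\[
\gr_{(\bsx)}M\cong(M/\bsx M)[T_1,\dots,T_d]\,,
\]
with $T_i$ acting as $x_i$. The multiplicity of $M$ is thus the length of $M/\bsx M$, and the hypothesis forces $\bsx M=\mm M$. Consequently $\gr_\mm M=\gr_{(\bsx)}M$, and the sequence $\bsx^*$ in $A=\gr_\mm R$ is regular on $\gr_\mm M$.

Let $F$ be the minimal free resolution of $M$, set $X=\lin^RF$, and write $K(-)$ for Koszul complexes. Then $F\otimes_RK(\bsx)$ is the minimal free resolution of the non-zero $k$-vector space $M/\bsx M$. By \eqref{eq:tensor}, the ring $R$ is Koszul precisely when $X\otimes_AK(\bsx^*)$ has no homology in positive degrees. If this holds, then $X$ has none either, by the long exact sequence of Koszul homology and Nakayama's lemma. So $M$ is Koszul.

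Conversely, let $M$ be Koszul. As $\bsx^*$ is regular on $\gr_\mm M$, it suffices to show that the natural surjection $H_0(X)\to\gr_\mm M$ is injective; compare \cite[Proposition 1.5]{HI}. An element of degree $n\ge 1$ of its kernel is represented by some $\partial f\in\mm^nF_0$, with $f\in F_1$; in degree $0$ the map is bijective. If $f\in\mm^jF_1$ with $j<n-1$, then the class of $f$ in $\mm^jF_1/\mm^{j+1}F_1$ is a cycle of $X$, hence a boundary. Subtracting an element of $\partial F_2$ thus moves $f$ into $\mm^{j+1}F_1$ without changing $\partial f$. Eventually $f\in\mm^{n-1}F_1$, and so the class of $\partial f$ is a boundary in $X$.
\end{proof}

\section{Injective linearity defect}
\label{sec:injective}

Let $(R,\mm,k)$ be a local ring and $E$ the injective hull of $k$.

\begin{constr}
Let $N$ be a complex with $\sup H(N)<\infty$ and let $I$ be its minimal injective resolution. The differential of $I$ vanishes on socles, so it maps $(0:_{I^i}\mm^{n+1})$ into $(0:_{I^{i+1}}\mm^n)$. It therefore turns the modules
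\[
\bigoplus_{n\ge0}\,(0:_{I^i}\mm^{n+1})/(0:_{I^i}\mm^n)\,,\qquad i\in\Z\,,
\]
into a complex, $\ilin_RI$. Following \cite{IR}, set $\ild_RN=\sup\{i\mid H^i(\ilin_RI)\ne0\}$.
\end{constr}

Assume that $R$ has a dualizing complex $D$. We take it to be a bounded minimal complex of injectives, normalized so that its $\mm$-torsion subcomplex is $E$, placed in degree $0$. Set $M^\dag=\Hom_R(M,D)$. If $H(M)$ is degreewise finitely generated, then so is $H(M^\dag)$, and $M\to M^{\dag\dag}$ is a quasi-isomorphism \cite[Chapter V, \S2]{Ha}.

The following is \cite[Theorem 4.9]{IR}. The proof below describes both linear parts by connecting homomorphisms, in the spirit of \c{S}ega's characterization of the linearity defect \cite[Theorem 2.2]{Se}. The theorem then reduces to adjunction.

\begin{thm}[Iyengar and R\"omer]
Let $M$ be a complex with degreewise finitely generated homology.
\begin{enumerate}
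\item[(a)] If $H(M)$ is bounded below, then $\ld_RM=\ild_RM^\dag$.
\item[(b)] If $H(M)$ is bounded above, then $\ild_RM=\ld_RM^\dag$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (b) is part (a) applied to $M^\dag$, so we prove (a). Let $F$ be the minimal free resolution of $M$, and $I$ the minimal injective resolution of $M^\dag$. For $n\ge0$ set $L_n=\mm^n/\mm^{n+1}$, and consider the exact sequences
\begin{equation}
\label{eq:bockstein}
0\to L_{n+1}\to\mm^n/\mm^{n+2}\to L_n\to0\,.
\end{equation}
By minimality, $L_n\otimes_RF$ and $\Hom_R(L_n,I)$ have zero differentials. Hence
\begin{align*}
\Tor^R_i(L_n,M)&=\mm^nF_i/\mm^{n+1}F_i\,,\\
\Ext_R^i(L_n,M^\dag)&=\Hom_R(L_n,I^i)=(0:_{I^i}\mm^{n+1})/(0:_{I^i}\mm^n)\,.
\end{align*}
The differentials of $\lin^RF$ and $\ilin_RI$ are computed by lifting an element and applying $\partial$. They are therefore the connecting maps defined by \eqref{eq:bockstein}.

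The modules $\Ext_R^i(-,M^\dag)$ and their connecting maps may equally be computed from the injective resolution $\Hom_R(F,D)$ of $M^\dag$. For $L$ of finite length there are natural isomorphisms of complexes
\[
\Hom_R(L,\Hom_R(F,D))\cong\Hom_R(L\otimes_RF,D)=\Hom_R(L\otimes_RF,E)\,.
\]
Apply them to \eqref{eq:bockstein}. It follows that, up to signs, each summand of $\ilin_RI$ on which $i+n$ is constant is obtained from the corresponding summand of $\lin^RF$ by the faithful exact functor $\Hom_R(-,E)$. So $H^i(\ilin_RI)=0$ if and only if $H_i(\lin^RF)=0$.
\end{proof}

\appendix

\section{Filtered resolutions}

The following standard fact was used in the proof of Theorem~\ref{thm:main}.

\begin{lem}
\label{lem:filtered}
Let $(R,\mm,k)$ be a local ring and $A=\gr_\mm R$. Each finitely generated $R$-module $N$ satisfies $\pd_RN\le\pd_A(\gr_\mm N)$.
\end{lem}

\begin{proof}
Consider any filtration $N=N^0\supseteq N^1\supseteq\cdots$ that is \emph{stable}: $\mm N^j\subseteq N^{j+1}$ for all $j$, with equality for $j\gg0$. Choose elements $u_l\in N^{d_l}$ whose classes minimally generate $\gr N$. Let $P$ be free on symbols $e_l$, filtered by $P^j=\bigoplus_l\mm^{j-d_l}e_l$, where $\mm^r=R$ for $r\le0$. Define $\pi\colon P\to N$ by $\pi(e_l)=u_l$.

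As $\gr\pi$ is surjective, $N^j=\pi(P^j)+N^{j+r}$ for all $r\ge0$. For large $r$ one has $N^{j+r}\subseteq\mm N^j$, so $N^j=\pi(P^j)$ by Nakayama's lemma. Thus $\pi$ is surjective, and for the filtration induced on $\Ker\pi$ one has $\gr(\Ker\pi)=\Ker(\gr\pi)$, the first syzygy of $\gr N$. This filtration is stable, by the Artin--Rees lemma.

Start from the $\mm$-adic filtration and iterate. If $s=\pd_A(\gr_\mm N)$ is finite, then after $s+1$ steps the kernel has a stable filtration with zero associated graded module. It is then zero, by Nakayama's lemma.
\end{proof}

\end{document}
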